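\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{Multiparking Functions Beyond Graphs,\\ and a Counterexample to Chari's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kosti\'c and Yan expressed the Tutte polynomial of a graph as the generating function of its multiparking functions by roots and reversed sum. We extend their theorem to weighted hypergraphs and refine it by the set of roots. The matroids covered include frame matroids of gain graphs with positive real gains, transversal matroids with arbitrary parallel classes, and a common generalization of the two. In each case the parking functions form an M-shellable order ideal of monomials, so the conjectures of Stanley and of Chari on $h$-vectors hold for the dual matroid. We then show that no theory with these properties exists for all matroids. For every large finite projective plane, a suitable parallel extension has a dual whose $h$-vector is not the degree sequence of any M-partitionable order ideal of monomials. This disproves Chari's conjecture of 1997, in the least possible corank.
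\end{abstract}

\section{Introduction}

The $G$-parking functions of Postnikov and Shapiro \cite{PS} are equinumerous with the spanning trees of a connected graph $G$, and by a theorem of Merino \cite{Me97} their enumerator by reversed sum is the specialization $T_G(1,y)$ of the Tutte polynomial. Kosti\'c and Yan \cite{KY} recovered the second variable by allowing several roots. They proved that
\begin{equation}\label{KY}
x\,T_G(1+x,y)=\sum_f x^{r(f)}y^{rsum(f)},
\end{equation}
where $f$ ranges over the $G$-multiparking functions and $r(f)$ is the number of roots. Chang, Ma and Yeh \cite{CMY} later gave another two-variable formula for graphs, in terms of bridge vertices.

The Tutte polynomial is defined for every matroid, so one asks how far \eqref{KY} extends. Even its one-variable case leads to two old conjectures. Let $N$ be a matroid of rank $n$ on a set $E$. The $h$-vector of the dual $N^*$ is the coefficient sequence of
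\[
h(t)=t^{|E|-n}\,T_N(1,1/t).
\]
A finite order ideal $\Gamma\subseteq\N^k$ is \emph{pure} if its maximal elements have the same degree (coordinate sum). Its \emph{degree sequence} counts its elements by degree. An \emph{M-partition} of a pure $\Gamma$ is a partition into intervals, which we call \emph{boxes}, whose top elements are maximal in $\Gamma$. An \emph{M-shelling} is an M-partition together with an order on the boxes in which every initial union is an order ideal. Stanley \cite{St} conjectured that every matroid $h$-vector is the degree sequence of a pure order ideal. Chari \cite{Ch} conjectured that the order ideal can be taken to be M-shellable; see also \cite{AGY} and \cite[\S1]{CKV}.

Merino \cite{Me01} proved both conjectures when $N$ is graphic, using chip-firing. Oh \cite{Oh13} proved Stanley's conjecture when $N$ is transversal, and Constantinescu and Varbaro \cite{CV} did so for parallel extensions of uniform matroids. Chari's conjecture is also known for lattice path matroids \cite{AGY} and for truncations \cite{CKV}. Recently, parking functions were defined for matroids with cycle systems \cite{CDMPY}, all of which are regular \cite{DHMOX}. Oh \cite{Oh26} has relaxed that construction, and his paper lists further known cases of Stanley's conjecture.

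The present paper has two objectives: to extend \eqref{KY}, together with M-shellability, beyond graphs, and to show that such an extension cannot reach all matroids. For the first we replace vertex sets by potentials.

A \emph{weighted hypergraph} $G$ on $V=[n]$ is a finite multiset $E$ of edges, each edge $e$ being a nonzero vector $(a_{e1},\dots,a_{en})\in\R_{\ge0}^n$. A \emph{potential} is a nonzero vector $\theta\in\R_{\ge 0}^n$, and $\min\theta$ denotes the least vertex in its support. The edge $e$ \emph{points to} $i$ under $\theta$ if $a_{ei}\theta_i$ is positive and strictly larger than every other $a_{ej}\theta_j$. Let $d_\theta(i)$ be the number of edges pointing to $i$.

\begin{defn}
A potential $\theta$ \emph{blocks} a function $f:V\to\N\cup\{\infty\}$ if $f(i)\ge d_\theta(i)$ for all $i$. We call $f$ a \emph{$G$-multiparking function} if $f(\min\theta)=\infty$ for every $\theta$ that blocks $f$. Its \emph{roots} are the vertices with value $\infty$, and $r(f)$ is their number. If there are no roots, $f$ is a \emph{$G$-parking function}. The \emph{record} of a root $v$ and the \emph{reversed sum} of $f$ are
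\begin{align*}
rec(v)&=\min\{d_\theta(v):\theta\text{ blocks }f,\ \min\theta=v\},\\
rsum(f)&=|E|-n+r(f)-\sum_{f(v)=\infty}rec(v)-\sum_{f(v)<\infty}f(v).
\end{align*}
\end{defn}

Taking $\theta$ to be a unit vector shows that records exist and that there are finitely many multiparking functions. For graphs these are the notions of \cite{KY}, as we check in \S3. In logarithmic coordinates the edges are tropical hyperplanes, and $d_\theta$ is a variant of the coarse type studied in \cite{DJS,ADS}. Its connection with the parking functions of a graph is due to Dochtermann and Sanyal \cite{DS}. Parking functions of unweighted hypergraphs appear in \cite{BDHOZ}.

In \S2 we prove the extension of \eqref{KY} (Theorem \ref{tutte}) and show that the $G$-parking functions are M-shellable (Theorem \ref{shell}). In \S3 we give examples of the matroids to which these results apply. Section 4 is independent of the other two. There we disprove Chari's conjecture, even with M-shellings weakened to M-partitions (Theorem \ref{main}). We do not settle Stanley's conjecture, since our argument needs the boxes.

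\section{Multiparking functions and the Tutte polynomial}

For $g\in\N^V$ let $K_g$ be the set of potentials that block $g$. For $S\subseteq E$ let $K_S$ be the set of potentials under which no edge of $S$ points to any vertex. Put
\[
I(g)=\{\min\theta:\theta\in K_g\},\qquad I(S)=\{\min\theta:\theta\in K_S\}.
\]
Write $\theta\vee\phi$ for the coordinatewise maximum. We will use the following observation.
\begin{equation}\label{max}
\text{If $\theta_i\ge\phi_i$, then an edge pointing to $i$ under $\theta\vee\phi$ points to $i$ under $\theta$.}
\end{equation}
Hence $K_g$ and $K_S$ are closed under $\vee$ and under positive scaling. They are also topologically closed in the space of potentials, since pointing is an open condition.

\subsection{The roots}

\begin{lemma}\label{fibre}
Let $g\in\N^V$ and $I\subseteq V$, and let $f$ be obtained from $g$ by changing the values on $I$ to $\infty$. Then $I(g)=I$ if and only if $f$ is a $G$-multiparking function and $g(v)\ge rec(v)$ for all $v\in I$.
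\end{lemma}

\begin{proof}
We first prove a claim. Suppose that $\theta$ blocks $f$, that $v=\min\theta$ satisfies $d_\theta(v)\le g(v)$, and that every $u\in I$ with $u>v$ lies in $I(g)$. Then $v\in I(g)$. Indeed, for each such $u$ choose $\theta^u\in K_g$ with $\min\theta^u=u$, scaled so that $\theta^u_u>\theta_u$. By \eqref{max}, the maximum of $\theta$ and all the $\theta^u$ blocks $g$, and its support begins at $v$.

Suppose $I(g)=I$. If $\theta$ blocks $f$ and $\min\theta\notin I$, the claim gives $\min\theta\in I(g)$, a contradiction. So $f$ is multiparking. The inequalities on the records hold because every potential blocking $g$ blocks $f$.

Conversely, suppose $f$ is multiparking and the inequalities hold. Then $I(g)\subseteq I$, for the same reason. The opposite inclusion follows by descending induction on $v\in I$, applying the claim to a potential that attains $rec(v)$.
\end{proof}

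\begin{lemma}\label{law}
Fix $0<t<1$. Let the values $g(i)$ be independent with $\Pr(g(i)\ge k)=t^k$, and let $S$ contain each edge independently with probability $1-t$. Then $I(g)$ and $I(S)$ have the same distribution.
\end{lemma}

\begin{proof}
It suffices to show that $\Pr(I(g)\subseteq I)=\Pr(I(S)\subseteq I)$ for each $I$. Normalize potentials to lie in the standard simplex, and cut the simplex into relatively open cells by the hyperplanes $a_{ei}\theta_i=a_{ej}\theta_j$. The support, and the vertex to which each edge points, are constant on each cell. Let $Y=\{\theta:\min\theta\notin I\}$, and let $K$ be $K_g$ or $K_S$.

If $K\cap Y$ contains a point $\phi$, it is contractible, by the normalized homotopy $(1-s)\theta\vee s\phi$. (This is the usual argument for tropically convex sets \cite{DevS}.) A union of open cells deformation retracts onto the order complex of these cells, inside the barycentric subdivision. Taking Euler characteristics, and using that $K$ is closed, we get
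\[
\mathbf 1[K\cap Y\neq\emptyset]=\sum_{c_0<\dots<c_k}(-1)^k\,\mathbf 1[c_k\subseteq K],
\]
where the sum is over the chains of cells contained in $Y$. For a cell $c$ containing $\theta$, both $\Pr(c\subseteq K_g)$ and $\Pr(c\subseteq K_S)$ equal $t^{\sum_i d_\theta(i)}$. Now take expectations.
\end{proof}

We say that $G$ \emph{represents} a matroid $N$ on $E$ if $|I(S)|=n-\rk(S)$ for all $S\subseteq E$.

\begin{thm}\label{tutte}
For every weighted hypergraph $G$ and every $I\subseteq V$,
\[
\sum_{f\text{ with root set }I}y^{rsum(f)}=\sum_{S\subseteq E:\ I(S)=I}(y-1)^{|S|-n+|I|}.
\]
In particular, if $G$ represents $N$, then
\[
x^{n-\rk(E)}\,T_N(1+x,y)=\sum_f x^{r(f)}y^{rsum(f)},
\]
where the sum is over all $G$-multiparking functions.
\end{thm}

\begin{proof}
By Lemma \ref{fibre},
\[
\Pr(I(g)=I)=(1-t)^{n-|I|}\sum_{f\text{ with root set }I}t^{\,|E|-n+|I|-rsum(f)}.
\]
By Lemma \ref{law} this equals $\sum_{I(S)=I}(1-t)^{|S|}t^{|E|-|S|}$. Put $t=1/y$ to get the first identity. Multiplying by $x^{|I|}$ and summing over $I$ gives the corank--nullity expansion of $T_N$, which proves the second.
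\end{proof}

\subsection{A shelling of the parking functions}

The $G$-parking functions form an order ideal in $\N^V$. We group them by a least potential, and then run a form of Dhar's burning algorithm \cite{Dhar} on the ties at that potential.

\begin{thm}\label{shell}
For every weighted hypergraph $G$, the set of $G$-parking functions, if nonempty, is pure of degree $|E|-n$ and M-shellable.
\end{thm}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $\theta$ be a potential with $\theta_1=1$. Let $U$ be its zero set, and let $G_U$ be the hypergraph on $U$ formed by the edges supported in $U$. For every other edge $e$, let $W_e\subseteq V\setminus U$ be the set on which $a_{ei}\theta_i$ is maximal. Let $\Pi_\theta$ consist of the $f\in\N^V$ such that
\begin{enumerate}
\item[(i)] $f|_U$ is a $G_U$-parking function;
\item[(ii)] $V\setminus U$ has an ordering in which each $i$ is the last element of more than $f(i)$ of the sets $W_e$;
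\item[(iii)] $f(i)\ge d_\theta(i)$ for all $i\ne1$.
\end{enumerate}

Let $f\in\Pi_\theta$ and let $\phi$ be any potential. We claim that $f(i)<d_\phi(i)$ for some $i$ that maximizes $\phi_i/\theta_i\in(0,\infty]$ on the support of $\phi$. If $\phi|_U\neq0$, this follows from (i). Otherwise take the first maximizer $i$ in the ordering of (ii). If $i$ is last in $W_e$, then it is the only maximizer in $W_e$, so $e$ points to $i$ under $\phi$. This proves the claim.

In particular $\Pi_\theta$ consists of parking functions. If moreover $f'\le f$ and $f'\in\Pi_\phi$, then the vertex given by the claim must be $1$, by (iii) for $f'$. Thus
\begin{equation}\label{mono}
f'\le f,\quad f'\in\Pi_\phi,\quad f\in\Pi_\theta\quad\Longrightarrow\quad\phi\le\theta .
\end{equation}
Taking $f'=f$ shows that the sets $\Pi_\theta$ are disjoint.

Next let $f$ be any parking function. The sets $O_i=\{\phi:f(i)<d_\phi(i)\}$ are open, and every potential $\phi$ lies in $O_i$ for some $i$ in its support. By the Knaster--Kuratowski--Mazurkiewicz lemma for open covers, $O=\bigcap_i O_i$ is nonempty. Let $\theta$ minimize the coordinate sum on the closure of $O\cap\{\phi_1=1\}$, and take $\phi\in O$ close to $\theta$. We check that $f\in\Pi_\theta$.

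An edge outside $G_U$ can point under $\phi$ only to the element of $W_e$ with the largest ratio $\phi_i/\theta_i$. So ordering $V\setminus U$ by increasing ratio gives (ii). It also follows that $f(i)<d_{\phi|_U}(i)$ in $G_U$ for all $i\in U$. For any potential $\psi$ on $U$, a vertex $i$ maximizing $\psi_i/\phi_i$ has $d_\psi(i)\ge d_{\phi|_U}(i)$, and this gives (i). If (iii) failed at $i$, then multiplying the $i$th coordinate by a fixed number slightly less than $1$ would keep all points of $O$ near $\theta$ inside $O$. This contradicts the choice of $\theta$.

It remains to divide $\Pi_\theta$ into boxes. Given $f\in\Pi_\theta$, list $V\setminus U$ as $\pi_1,\pi_2,\dots$ by the following rule. Let $n_j(i)$ be the number of edges $e$ with $i\in W_e\subseteq\{\pi_1,\dots,\pi_{j-1},i\}$, and let $\pi_j$ be the least unlisted $i$ with $f(i)<n_j(i)$. By (ii) such a vertex always exists.

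Fix $\pi$ and a box of the M-shelling for $G_U$. The corresponding functions $f$ are described by (iii), by the inequalities $f(\pi_j)<n_j(\pi_j)$, and by $f(i)\ge n_j(i)$ for the vertices $i<\pi_j$ unlisted at step $j$. If there are any, they form a box. Its top has degree $|E|-n$, since $\sum_j n_j(\pi_j)$ counts each edge outside $G_U$ once.

Order the boxes first by $\theta$, in a linear extension of the coordinatewise order, then by the shelling for $G_U$, and then lexicographically by $\pi$. By \eqref{mono} and the rule defining $\pi$, decreasing $f$ never moves it to a later box. So this order is an M-shelling.
\end{proof}

\section{Examples of the representations}

\noindent{\bf Example 1.} Graphs. Let the edge $\{i,j\}$ be the indicator vector of $\{i,j\}$. If $\theta$ is the indicator of $U$ and $i\in U$, then $d_\theta(i)$ is the number $outdeg_U(i)$ of edges from $i$ to $V\setminus U$. Given an arbitrary $\theta$ with $\min\theta=v$, the set $U=\{i:\theta_i\ge\theta_v\}$ has least element $v$, and $outdeg_U(i)\le d_\theta(i)$ on $U$. So only indicator potentials matter in Definition 1, which therefore agrees with \cite{KY}. The set $I(S)$ consists of the least vertices of the components of $S$, and Theorem \ref{tutte} gives \eqref{KY}.

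\medskip
\noindent{\bf Example 2.} Gain graphs. Suppose that every edge has at most two nonzero entries. An edge with support $\{i,j\}$ has gain $a_{ei}/a_{ej}$, and an edge with one nonzero entry is a half-edge. Call a component of $S$ \emph{balanced} if it has no half-edge and the gains multiply to $1$ around each of its cycles. A potential in $K_S$ vanishes on the unbalanced components, and on each balanced one it is an arbitrary nonnegative multiple of a fixed positive vector. So $|I(S)|$ is the number of balanced components, and $G$ represents the frame matroid \cite{Za} of the gain graph.

\medskip
\noindent{\bf Example 3.} Gain graphs with generic edges. Add to a gain graph further edges, with arbitrary supports and each repeated any number of times. We require the logarithms of the nonzero entries of the distinct new edges to be linearly independent over $\mathbb Q$, modulo the span of the logarithms of the old entries.

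Work over the field of Hahn series in a variable $\tau$ with real exponents. Put $[a]=\tau^{-\log a}$, an element of absolute value $a$, and $[0]=0$. To a gain edge assign the linear form $[a_{ei}]x_i-[a_{ej}]x_j$, to a half-edge the form $x_i$, and to a new edge the form $\sum_i[a_{ei}]x_i$. The nonzero coefficients of the distinct new forms are algebraically independent over the field generated by the old coefficients. Let $N$ be the matroid of all these forms. When there are no gain edges, $N$ is an arbitrary loopless transversal matroid with its elements replaced by arbitrary parallel classes.

\begin{prop}\label{rep}
The weighted hypergraph of Example 3 represents $N$.
\end{prop}

\begin{proof}
We show that the elements of $K_S$ have the same supports as the nonzero common zeros of the forms in $S$. Then $I(S)$ is the set of first nonzero positions of vectors in a space of dimension $n-\rk(S)$, and so it has that size.

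The absolute values of a nonzero common zero form an element of $K_S$, by the ultrametric inequality. Conversely, let $\theta\in K_S$. Its support $J$ is a union of balanced components of the gain edges of $S$. The common zeros of the gain edges that are supported in $J$ have one free parameter for each of these components.

Each new edge of $S$ that meets $J$ attains its maximum at two vertices of $J$. Join their components, once for each distinct edge. By the independence of the logarithms, the resulting graph has no loops or cycles. So any $k\ge1$ of these distinct edges meet at least $k+1$ components. By Hall's theorem they can be matched to components while avoiding any prescribed component $C$. The corresponding minor is nonzero by algebraic independence, so some common zero of $S$ supported in $J$ is nonzero on $C$. A generic linear combination of these zeros has support $J$.
\end{proof}

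\begin{cor}\label{pos}
Let $N$ be a matroid as in Example 3. Then the $h$-vector of $N^*$ is the degree sequence of an M-shellable order ideal. In particular Chari's conjecture holds in corank at most two.
\end{cor}

\begin{proof}
Delete the coordinates in $I(E)$. This leaves $N$ unchanged, since the common kernel of all the forms projects isomorphically onto these coordinates. It produces a hypergraph of the same kind with $n=\rk(E)$. Now put $x=0$ in Theorem \ref{tutte} and apply Theorem \ref{shell}. For the last statement, note that loops of $N$ do not affect $h(t)$, and that a loopless matroid of rank at most two is a parallel extension of a uniform matroid.
\end{proof}

The corollary contains the theorems of \cite{Me01,Oh13}, and the corank two case of Stanley's conjecture \cite{DKK}. To our knowledge Stanley's conjecture was not previously known for the duals of the matroids in Example 2.

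\section{Projective planes and Chari's conjecture}

Let $P$ be the point set of a projective plane of order $q$. Given positive integers $w_p$, let $N$ be the matroid of rank three in which each point $p$ is replaced by $w_p$ parallel elements. Write $w(S)=\sum_{p\in S}w_p$ and $W=w(P)$.

\begin{thm}\label{main}
For every projective plane of sufficiently large order there are multiplicities $w_p$ such that no pure order ideal with an M-partition has the $h$-vector of $N^*$ as its degree sequence. In particular Chari's conjecture is false for coloop-free matroids of corank three.
\end{thm}

The plan is as follows. For generic multiplicities, the sides of the boxes are weights of sets of points. The geometry of the plane then forces two thin layers of boxes near a face of $\N^3$. Each layer is a staircase whose steps are the lines through a single point. One staircase rests on the other, so the two pencils of lines have nearly the same weights. We choose $w$ so that no two pencils do.

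Throughout, $q$ is large and all implied constants are absolute. We write $R+p$ for $R\cup\{p\}$, and $ab$ for the line through $a$ and $b$.

\subsection{The multiplicities}

\begin{lemma}\label{weights}
There are positive integers $\sigma$ and $w_p$, a real number $\kappa$, and a \emph{type} $\tau(m)\in\{1,\dots,10\}$ for each line $m$, such that:
\begin{enumerate}
\item[(W1)] $0.9\sigma\le w_p\le1.1\sigma$ for all $p$;
\item[(W2)] there is no nontrivial relation $\sum c_pw_p=0$ with integers $|c_p|\le2|P|$;
\item[(W3)] $|w(m)/\sigma-\kappa-q^{1/4}\tau(m)|\le2$ for all lines $m$;
\item[(W4)] for any points $p\ne p'$, there is a type for which the numbers of lines of that type through $p$ and through $p'$ differ by more than $\log q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the types independently and uniformly. Given $p\ne p'$, condition on the types of the lines through $p'$. The type counts of the other $q$ lines through $p$ are multinomial, and take any given value with probability $O(q^{-9/2})$. So (W4) fails for this pair with probability $O(q^{-9/2}\log^9q)$. There are $O(q^4)$ pairs, so (W4) holds with probability tending to $1$. By Hoeffding's inequality, so do the bounds $|s_p|\le q^{2/3}$ for all $p$, where $s_p=\sum_{m\ni p}(\tau(m)-11/2)$. Fix types with both properties.

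Put $w_p^0=1+q^{-3/4}s_p=1+o(1)$. In $\sum_{p\in m}s_p$ the line $m$ is counted $q+1$ times and every other line once. Hence $w^0(m)=\kappa+q^{1/4}\tau(m)$ with $\kappa$ independent of $m$. For large $\sigma$, the integer points with $|w_p/\sigma-w_p^0|\le1/q$ for all $p$ are not covered by the finitely many hyperplanes in (W2). Any uncovered point will do.
\end{proof}

Fix these multiplicities, and let $\lambda$ be the largest weight of a line. Call $R\subseteq P$ \emph{heavy} if $w(R)>\lambda$. By (W1), any set of at least $2(q-1)$ points is heavy. Expanding $T_N(1,1/t)$ over spanning sets gives
\begin{equation}\label{K}
(1-t)^3h(t)=\sum_{S\subseteq P\text{ not collinear}}t^{w(P\setminus S)}\prod_{p\in S}(1-t^{w_p}).
\end{equation}
The same sum over all subsets $S$ equals $1$, so the right side is $1$ plus terms of degree at least $W-\lambda$. Also $h$ has degree $W-3$, since $N$ has no loops.

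Suppose from now on that $\Gamma$ is a pure order ideal with degree sequence $h$ and with an M-partition. Since $h_1=3$, we may take $\Gamma\subseteq\N^3$. By the preceding paragraph, $\Gamma$ contains every vector of degree less than $W-\lambda$.

\subsection{Boxes and columns}

\begin{lemma}\label{formal}
Every box $u$ has the form $\prod_{i=1}^3\big[\,w(B_i),\ w(B_i)+w(A_i)\,\big)$, where the six sets $A_i=A_i(u)$ and $B_i=B_i(u)$ are disjoint with union $P$, and the $A_i$ are nonempty. No line meets all of $A_1,A_2,A_3$. Each noncollinear triple is a transversal of $A_1,A_2,A_3$ for exactly one box.
\end{lemma}

\begin{proof}
Write $u=\prod_i[b_i,b_i+a_i)$, so that $\sum_i(b_i+a_i)=W$. Putting $t=1/s$ in \eqref{K} gives
\begin{equation}\label{rev}
\sum_u\prod_{i=1}^3(s^{a_i}-1)=\sum_{S\text{ not collinear}}\ \prod_{p\in S}(s^{w_p}-1).
\end{equation}
Let $\Sigma$ be the additive monoid generated by the $w_p$. Suppose some side length is not in $\Sigma$, and let $a$ be the least such length. Then $a$ is not a sum of two or three side lengths. So $s^a$ has a positive coefficient on the left of \eqref{rev} and coefficient zero on the right, a contradiction. Thus all $a_i$ lie in $\Sigma$.

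Each $b_i$ is a sum of side lengths, as one sees by walking from the bottom of $u$ to the $i$th coordinate plane. So the six numbers $a_i,b_i$ lie in $\Sigma$ and sum to $W$. By (W1) and (W2) they are the weights of six sets that partition $P$.

By (W2), distinct sets have distinct weights. So \eqref{rev} remains true when each $s^{w_p}$ is replaced by an independent variable $1+z_p$. The coefficient of $\prod_{p\in S}z_p$ on the left then counts the boxes for which $S\subseteq A_1\cup A_2\cup A_3$ and $S$ meets all three sets. On the right it is $1$ if $S$ is not collinear, and $0$ otherwise.
\end{proof}

We call $A_1,A_2,A_3$ the \emph{sides} of $u$ and write $F(u)$ for their union. The \emph{trace} of a side on a set $R$ is its intersection with $R$. We will constantly use that a line through a point of one side meets at most one of the other two.

For a heavy set $R$, the \emph{column} $\C_i(R)$ is the set of boxes $u$ such that $R\subseteq F(u)$, the side $A_i(u)$ misses $R$, and both other sides meet $R$.

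\begin{lemma}\label{column}
Let $R$ be heavy.
\begin{enumerate}
\item[(a)] There is exactly one box $u(R)$ such that $R\subseteq F(u(R))$ and $R$ meets all three sides.
\item[(b)] The boxes of $\C_i(R)$ can be listed as $v_1,\dots,v_k$ so that
\[
B_i(v_j)=\bigcup_{l<j}A_i(v_l),\qquad B_i(u(R))=\bigcup_{l\le k}A_i(v_l).
\]
\item[(c)] If $R\subseteq A_2(s)$ for a box $s$, then $A_1(s)\subseteq B_1(u(R))$ or $A_3(s)\subseteq B_3(u(R))$. The same holds with the indices permuted.
\end{enumerate}
\end{lemma}

\begin{proof}
The series $\prod_i(1-x_i)\sum_{f\in\Gamma}x^f$ equals $1$ in degrees below $W-\lambda$. It is the sum over all boxes of $\prod_ix_i^{w(B_i)}(1-x_i^{w(A_i)})$. Every monomial in this sum has the form $\prod_i x_i^{w(S_i)}$ with disjoint sets $S_i$, and it determines these sets. If they all miss $R$, its degree is less than $W-\lambda$.

Introduce variables $x_{i,p}$, and put $x_i^S=\prod_{p\in S}x_{i,p}$. Keeping only the monomials whose sets miss $R$, we obtain
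\begin{equation}\label{star}
\sum_{u:\ R\subseteq F(u)}\ \prod_{i}x_i^{B_i(u)}\prod_{i:\ A_i(u)\cap R=\emptyset}\big(1-x_i^{A_i(u)}\big)=1 .
\end{equation}
Setting all variables equal to $1$ gives (a).

For (b), set $x_{i,p}=z^{w_p}$ for the given $i$, and set the other variables equal to $1$. Only $u(R)$ and the boxes of $\C_i(R)$ contribute. After division by $1-z$, the identity says that the $i$th intervals of the boxes of $\C_i(R)$ tile $[0,w(B_i(u(R))))$. By (W2) the corresponding sets agree.

If (c) fails, choose $a\in A_1(s)\setminus B_1(u(R))$ and $c\in A_3(s)\setminus B_3(u(R))$. Set $x_{1,a}=x_{3,c}=0$ and all other variables equal to $1$. Every term of \eqref{star} becomes $0$ or $1$. The distinct boxes $s$ and $u(R)$ both contribute $1$, a contradiction.
\end{proof}

We regard the third coordinate as height. By (b), the boxes of $\C_3(R)$ occupy consecutive intervals of heights, starting at $0$.

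\subsection{A long column}

The next lemma is a version, with deleted points, of the classification of $3$-colorings of a finite plane in which no line has all three colors; compare \cite{HS}.

\begin{lemma}\label{color}
Let $R=P\setminus D$ with $|D|=O(1)$. Let $T_1,T_2,T_3$ be the traces on $R$ of the sides of $u(R)$, labeled so that $|T_1|\ge|T_2|\ge|T_3|$. Then either $|T_3|=1$, or $T_2\cup T_3=L\cap R$ for a line $L$. In both cases $|T_2|\ge q/3$.
\end{lemma}

\begin{proof}
If $T_3=\{c\}$, then $T_2$ contains all but $O(1)$ points of a line through $c$. Otherwise take distinct $c,c'\in T_3$ and put $L=cc'$. Suppose that $T_2\not\subseteq L$. Mark the lines other than $L$ that pass through $c$ or $c'$ and meet $T_2$. Say that $\alpha\ge1$ of them pass through $c$ and $\beta\ge1$ through $c'$, and put $\gamma=\sqrt{\alpha\beta}$.

Points of $T_1\setminus L$ lie on no marked line. Hence $(q-\gamma)^2\ge(q-\alpha)(q-\beta)\ge0.31q^2$, and $\gamma\le0.45q$. Points of $T_2\setminus L$ lie on two marked lines, so $|T_2|\le\gamma^2+q$. Points off $L$ that lie on exactly one marked line belong to $T_3\cup D$. Therefore
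\[
2\gamma(q-\gamma)\le\alpha(q-\beta)+\beta(q-\alpha)\le|T_3|+|D|\le\gamma^2+q+|D|.
\]
This is impossible, since $2\gamma q-3\gamma^2\ge2q-3$ for $1\le\gamma\le0.45q$.

So $T_2\subseteq cc'$ for all distinct $c,c'\in T_3$. As $|T_2|\ge2$, these lines all coincide with one line $L$, which then misses $T_1$.
\end{proof}

Now let $R$ be the complement of $O(1)$ lines and $O(1)$ points. A line that meets $R$ has all but $O(1)$ of its points in $R$. Call $s\in\C_3(R)$ \emph{narrow along} a line $L$ if $A_1(s)\cap R$ or $A_2(s)\cap R$ is contained in $L$. We record three facts.

\begin{enumerate}
\item[(N1)] \emph{If $s$ is narrow along $L$, then $A_3(s)\subseteq L$, the trace in question equals $L\cap R$, and $L$ is unique.}

If $c\in A_3(s)$ and $a$ is in that trace, the trace contains $ca\cap R$. So $ca=L$. Uniqueness holds because two lines cannot cover $R$.

\item[(N2)] \emph{If $A_3(s)$ contains distinct points $c,c'$, then $s$ is narrow along $cc'$.}

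If a trace contains a point $a\notin cc'$, it contains $c'a\cap R$. Hence it meets all but $O(1)$ of the lines through $c$. This cannot happen for both traces.

\item[(N3)] \emph{The boxes of $\C_3(R)$ that are not narrow along $L$ belong to $\C_3(R\setminus L)$. If $s$ is narrow along $L$ and some higher box $s'$ is not, then at each height of $s$ the column $\C_3(R\setminus L)$ has a box whose third side is a single point of $L$.}

The first statement is immediate. Below $s'$, the third sides in each of the two columns partition $B_3(s')$, and the columns share the boxes that are not narrow along $L$. So the remaining boxes have their third sides in $L$. These sides are single points by (N2) and (N1), because $L$ misses $R\setminus L$.
\end{enumerate}

\begin{lemma}\label{long}
After a permutation of the coordinates, there are a line $\ell$ and a set $D$ of $O(1)$ points such that, for $R=P\setminus(\ell\cup D)$, the set $B_3(u(R))$ cannot be covered by six lines different from $\ell$.
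\end{lemma}

\begin{proof}
Note first that it is enough for some $B_i(u(R))$ to contain seven points of $\ell$. Let $R_0=P$. As long as $j<109$ and the smallest trace of $u(R_j)$ on $R_j$ has at most six points, delete that trace to get $R_{j+1}$.

Suppose the process stops at some $j<109$. By Lemma \ref{color}, two traces, each with at least seven points, partition $\ell\cap R_j$ for some line $\ell$. The third trace is $R=R_j\setminus\ell$, and Lemma \ref{column}(c) finishes the proof.

Otherwise put $R_{109}=P\setminus D$. The boxes $u(R_j)$ with $j<109$ are distinct. Each lies in one of the three columns of $R_{109}$, because its two larger traces have at least $q/3$ points. So we may assume that $B=B_3(u(R_{109}))$ has at least $37$ points.

If no seven points of $B$ are collinear, choose $\ell$ disjoint from $D$. By (N1) no box of $\C_3(R_{109})$ is narrow along $\ell$. So $B\subseteq B_3(u(R))$, and six lines cannot cover $B$.

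If some line $\ell$ contains seven points of $B$, consider a box $s\in\C_3(R_{109})$. If $s$ is not narrow along $\ell$, then $A_3(s)\subseteq B_3(u(R))$. If it is, Lemma \ref{column}(c) gives either the same conclusion or $\ell\setminus D\subseteq B_i(u(R))$ for some $i$. So either $B\subseteq B_3(u(R))$ or $\ell\setminus D\subseteq B_i(u(R))$, and both suffice.
\end{proof}

\subsection{Two layers of boxes}

\begin{prop}\label{layer}
For each $\zeta\in\{0,2\sigma\}$ there are a point $p$, a decomposition
\[
P=X\sqcup Y\sqcup Z\sqcup\{p\}\sqcup G_0\sqcup\dots\sqcup G_k,
\]
and boxes $t_1,\dots,t_k$ with the following properties.
\begin{enumerate}
\item[(i)] $w(Z)\le\zeta<w(Z)+w_p$, and every $t_j$ has $B_3=Z$ and $A_3=\{p\}$.
\item[(ii)] The box $t_j$ has $G_{j-1}\subseteq A_1$ and $G_j\subseteq A_2$, and
\[
A_1\cup B_1=X\cup G_0\cup\dots\cup G_{j-1},\qquad A_2\cup B_2=Y\cup G_j\cup\dots\cup G_k.
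\]
Any two points in different parts $G_i$ lie in the two sides $A_1,A_2$ of some $t_j$.
\item[(iii)] All but $O(1)$ of the parts $G_j$ are \emph{regular}: they are obtained from a line through $p$ by deleting $p$ and at most one other point. The remaining parts, together with $X$ and $Y$, contain $O(q)$ points.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1. The choice of $p$.} Take $R$ and $\ell$ from Lemma \ref{long}, and let $B=B_3(u(R))$. Since $|B|\ge7$, the column $\C_3(R)$ has a box $v$ at height $\zeta$. It satisfies $|B_3(v)|\le2$.

If $|A_3(v)|\ge2$, then $v$ is narrow along a line $L_1\ne\ell$. Some higher box is not, because $B\not\subseteq L_1\cup B_3(v)$. In this case replace $R$ by $R\setminus L_1$, and $v$ by the new box at height $\zeta$. By (N3) we now have $A_3(v)=\{p\}$, and $p\in L_1$ if $L_1$ was removed.

The third sides of the boxes above $v$ contain all of $B$, except for points of $L_1$ and at most three other points. So they cannot be covered by two lines different from $\ell$.

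Suppose that every box above $v$ is narrow along a line through $p$. By (N1) at least three such lines occur. Choose two of these boxes that are narrow along different lines, with $v$ narrow along neither, and remove from $R$ the line $L_2$ of the lower one. By (N3), $v$ stays in the column, and some box above it now has as its third side a single point of $L_2$. By (N1), the only line through $p$ along which that box could be narrow is $L_2$, which now misses $R$.

In all cases we have reached the following situation. The set $R$ is the complement of $\ell$, of at most two lines through $p$, and of $O(1)$ points. The column $\C_3(R)$ contains a box $v$ at height $\zeta$ with $A_3(v)=\{p\}$. It also contains a higher box $v^+$ that is not narrow along any line through $p$.

Call a line $m\ne\ell$ through $p$ \emph{full} if $m\subseteq R\cup\ell\cup\{p\}$. All but $O(1)$ of the lines through $p$ are full. The lines through $p$ divide $U_0=F(v)\setminus\{p\}$ into \emph{blocks}, and a block is full if its line is. A union $U$ of blocks is \emph{ample} if it contains at least two full blocks. Ample sets are heavy, and they have the following property:
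\begin{equation}\label{T}
\text{every line that meets $R$ and avoids $p$ meets $U\cap R$.}
\end{equation}
Indeed, such a line is not $\ell$. It meets two full lines in two distinct points, and at most one of these is on $\ell$.

\medskip
\textbf{Step 2. If $U$ is ample, then $B_i(v)\subseteq B_i(u(U+p))$ for $i=1,2,3$.}
Put $\widetilde U=R\cup U+p$, so that $u(\widetilde U)=v$. Assume $B_i(v)\ne\emptyset$, let $s$ be the last box of $\C_i(\widetilde U)$, and take $c\in A_i(s)$.

Each of the other two sides of $s$ meets $\widetilde U$. Suppose one of them contains a point $a\in R$. By \eqref{T} the line $ca$ contains a point of $U+p$, and this point must lie in the same side as $a$. So both sides meet $U+p$, and $s\in\C_i(U+p)$. Lemma \ref{column}(b) now gives $B_i(v)=B_i(s)\cup A_i(s)\subseteq B_i(u(U+p))$.

\medskip
\textbf{Step 3. If $U$ is ample, then $p\in B_3(u(U))$.}
This time put $\widetilde U=R\cup U$ and $t=u(\widetilde U)$. Since $v\in\C_3(\widetilde U)$, we have $p\in B_3(t)$.

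Suppose first that $t\ne u(R)$. Then some side of $t$ misses $R$, and it contains a point $c\in U$. We show that every side of $t$ meets $U$. This is clear for a side that misses $R$, so consider a side containing some $a\in R$. If $p\in ca$, then $a$ lies in the block of $c$, and hence in $U$. If $p\notin ca$, then $ca$ meets $U\cap R$ by \eqref{T}, necessarily in the side of $a$. So $t=u(U)$, as required.

Suppose next that $t=u(R)$. Then $\C_3(\widetilde U)$ is as tall as $\C_3(R)$, so it has a box $s$ at the lowest height of $v^+$. As $s$ is above $v$, we have $p\in B_3(s)$, and it suffices to show that $s\in\C_3(U)$.

If one of $A_1(s),A_2(s)$ misses $R$, then that side meets $U$ and the other contains $R$, so we are done. Otherwise $s\in\C_3(R)$, and therefore $s=v^+$. Take $c\in A_3(s)$. By the choice of $v^+$, each of $A_1(s),A_2(s)$ contains a point $a\in R$ off the line $pc$. By \eqref{T}, applied to $ca$, each of them meets $U$.

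\medskip
\textbf{Step 4. The layer.} Put $(X,Y,Z)=(B_1(v),B_2(v),B_3(v))$. We split $U_0$ recursively, starting with the box $v=u(U_0+p)$. Suppose that $t=u(U+p)$ has $A_3(t)=\{p\}$ and $A_1(t)\cup A_2(t)=U$. Then $A_1(t)$ and $A_2(t)$ are unions of blocks. Split $U$ into these two sets, placing $A_1(t)$ on the left.

Let $U'$ be one of the two sets, and suppose it is ample. Put $t'=u(U'+p)$. Let $t^*$ be any box used on the way from $U_0$ to $U'$. If $U'\subseteq A_2(t^*)$, then $t^*\in\C_1(U'+p)$, and so $A_1(t^*)\subseteq B_1(t')$. If $U'\subseteq A_1(t^*)$, then likewise $A_2(t^*)\subseteq B_2(t')$. Together with Step 2 this accounts for every point outside $U'+p$. Hence $F(t')=U'+p$ and $B_3(t')=Z$. Moreover $B_1(t')$ consists of $X$ and the blocks to the left of $U'$, and $B_2(t')$ consists of $Y$ and the blocks to its right.

By Step 3 and Lemma \ref{column}(b), some box of $\C_3(U')$ has $p$ in its third side. That box is $u(U'+p)=t'$. Therefore $A_3(t')=\{p\}$, and the recursion continues with $U'$.

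Let $G_0,\dots,G_k$ be the final, non-ample sets from left to right, and let $t_j$ be the box that makes the cut between $G_{j-1}$ and $G_j$. Then (i) and (ii) hold. Each part contains at most one full block, only $O(1)$ blocks are not full, and $X\cup Y\subseteq P\setminus R$. This gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{layer} with $\zeta=0$, and again with $\zeta=2\sigma$. We use primes for the second layer. Thus $Z=\emptyset$, while $Z'\ne\emptyset$ and $w(Z'+p')<4\sigma$.

We have $p\ne p'$. Otherwise choose points $a,b$ on different lines through $p$, lying in regular parts of both layers. By (ii), the triple $\{a,b,p\}$ would be a transversal of a box in each layer. These boxes are distinct because $Z\ne Z'$, which contradicts Lemma \ref{formal}.

For $1\le j\le k$ put
\[
x_j=w(X\cup G_0\cup\dots\cup G_{j-1}),\qquad y_j=W-w(Z+p)-x_j ,
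\]
and define $x'_j,y'_j$ in the same way. The $x_j$ divide $[0,W]$ into intervals. Call $[x_j,x_{j+1}]$ \emph{regular} if $0<j<k$ and $G_j$ is regular. Its length is then $w(m)-O(\sigma)$ for the corresponding line $m$ through $p$, and lies between $0.8q\sigma$ and $1.2q\sigma$. There are $O(1)$ other intervals, of total length $O(q\sigma)$. The same statements hold for the second layer.

Let $[x_j,x_{j+1}]$ be regular. We claim that $g=(x_j,y_{j+1},0)$ is not in $\Gamma$. By (ii), the point $g-(1,0,0)$ lies in $t_j$ and the point $g-(0,1,0)$ lies in $t_{j+1}$, while $g$ lies in neither. So a box $u$ containing $g$ would have $g$ as its bottom element. By (W2) it would satisfy $F(u)=G_j+p$. This set is collinear, contrary to Lemma \ref{formal}.

For every $i$, the vector $(x'_i-1,y'_i-1,0)$ lies below the top of $t'_i$, and hence in $\Gamma$. It therefore cannot be $\ge g$, so $x'_i\le x_j$ or $y'_i\le y_{j+1}$. The latter inequality implies $x'_i\ge x_{j+1}-4\sigma$. Thus any $x'_i$ that lies in a regular interval of the first layer is within $4\sigma$ of one of its ends.

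Only $O(1)$ regular intervals of the second layer meet an irregular interval of the first. Each of the others agrees, up to $4\sigma$ at each end, with a union of consecutive regular intervals of the first layer. By the bounds on the lengths, this union is a single interval. We have therefore matched all but $O(1)$ of the lines $m'$ through $p'$ with distinct lines $m$ through $p$, in such a way that $|w(m)-w(m')|=O(\sigma)$.

By (W3), matched lines have the same type. Both pencils have $q+1$ lines, so the numbers of lines of each type through $p$ and through $p'$ differ by $O(1)$. This contradicts (W4).
\end{proof}

\textsc{Remark.} By Corollary \ref{pos}, corank three is the least corank in which Chari's conjecture can fail. Taking the plane to be $PG(2,q)$ gives counterexamples representable over finite fields. The M-partition enters through Lemma \ref{formal}, and we have no substitute for that lemma in an arbitrary pure order ideal. We do not know whether the matroids of Theorem \ref{main} satisfy Stanley's conjecture.

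\end{document}
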